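\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\umap}{\textup{(}\textit{umap}\textup{)}}
\newcommand{\uap}{\textup{(}\textit{uap}\textup{)}}
\newcommand{\umbs}{\textup{(}\textit{umbs}\textup{)}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\conv}{conv}

\title{Metric unconditionality and Ces\`aro means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e }
Des moyennes de Ces\`aro suffisent \`a d\'emontrer le th\'eor\`eme de
Neuwirth sur l'approximation inconditionnelle m\'etrique, ainsi que le
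th\'eor\`eme de Godefroy et Kalton dont il d\'epend.

\medskip
\noindent{\bf Abstract }
We give a short, self-contained proof of Neuwirth's characterization of
the metric unconditional approximation property by block
unconditionality. Necessity has so far rested on a theorem of Godefroy
and Kalton, proved by way of projections in the bidual. We deduce that
theorem from one product identity. For sufficiency we take Ces\`aro
means, and find that the characterization needs no assumption of
cotype. The arithmetical criteria for spaces of functions on the circle
follow.

\section{Introduction}

This note is about the relation between two properties of a separable
Banach space $X$.

\medskip
\noindent{\bf (umap) } The identity of $X$ is the sum of a series of
finite rank operators whose unconditional constant is as close to $1$
as we please.

\medskip
\noindent{\bf (Block unconditionality) } If $u$ lies in a fixed initial
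part of $X$ and $v$ lies far out in its tail, then the norm of $u+v$
hardly depends on the sign of $u$.

\medskip
The first is due to Casazza and Kalton \cite{ck}. The main theorem of
Neuwirth's paper \cite[Th.~5.3.1]{ne} says that it implies the second,
relative to an unconditional commuting approximating sequence, and that
the converse holds in spaces of finite cotype. We prove all assertions
of that theorem, for real and for complex signs, in
Theorem~\ref{main}.

The deep ingredient in \cite{ne} is the theorem of Godefroy and Kalton
\cite[Th.~IV.1]{gk} that \umap\ can be realized by commuting operators.
Its proof analyses the limit projection of an approximating sequence in
$X^{**}$ (see also \cite[\S4]{we}), and we know of no other. Our chief
simplification is to replace this analysis by identity \eqref{product}.
It shows directly that arithmetic means of the given operators almost
commute.

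For the converse, \cite{ne} follows Kalton and Werner \cite{kw} and
assembles a new expansion of the identity from several skipped blocking
decompositions in the sense of Bourgain and Rosenthal \cite{br}. We use
the Ces\`aro means of the given sequence. Under finite cotype, one
skipped block and H\"older's inequality are then enough. A second short
argument dispenses with cotype, so that \umap\ and block
unconditionality are equivalent in every separable space.

Section~\ref{s:umap} contains the whole proof and relies on no outside
result beyond elementary functional analysis. Section~\ref{s:fourier}
recovers the main results of \cite{ne} on translation invariant spaces.
Section~\ref{s:end} shows that the one remaining cotype hypothesis
cannot be dropped.

\medskip
\noindent{\bf Notation and definitions }
Throughout, $X\ne\{0\}$ and $B_X$ is its unit ball. The group of signs
$\U$ is $\{-1,1\}$ in the real case and the unit circle $\T$ in the
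complex case, and $\osc$ stands for supremum minus infimum. An
\emph{approximating sequence} (a.s.) is a sequence $\{T_k\}_{k\ge1}$ of
finite rank operators converging strongly to $\Id$. We put $T_0=0$ and
$\Delta T_k=T_k-T_{k-1}$. The a.s.\ is \emph{increasing} if
$T_lT_k=T_k$ for $k<l$, and \emph{nested} if $T_lT_k=T_kT_l=T_k$ for
$k<l$. Results of \cite{ne} are numbered as in the arXiv version with a
French introduction.

\section{Metric unconditional approximation property}\label{s:umap}

\subsection{Definition. Two standard lemmas}

\begin{dfn}
An a.s.\ $\{T_k\}$ is unconditional if its constant
\[
C=\sup_n\sup_{\epsilon_k\in\U}
\Bigl\|\sum_{k\le n}\epsilon_k\Delta T_k\Bigr\|
\]
is finite. The space $X$ has \uap\ if it has such an a.s., and \umap\
if $C$ can be made arbitrarily close to $1$.
\end{dfn}

Unconditionality passes to subsequences and to perturbations that are
summable in norm. For an operator $T$ we write
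\[
s(T)=\max_{\epsilon\in\U}\|\Id-T+\epsilon T\|.
\]
The function $s$ is convex and $2$-Lipschitz, and
$s(T)\ge\max(1,\|T\|)$.

The next two lemmas are known, and we prove them for completeness. The
first is the usual perturbation argument (compare
\cite[Lemma~2.4]{jrz}). The second is the criterion of
\cite[Th.~3.8]{ck} and \cite[Lemma~8.1]{gks}.

\begin{lem}\label{perturb}
For every a.s.\ $\{T_k\}$ there are $k_1<k_2<\cdots$ and an increasing
a.s.\ $\{S_j\}$ with $\|S_j-T_{k_j}\|\le2^{-j}$. We may take $\{S_j\}$
nested if
\begin{equation}\label{asym}
\lim_{l\to\infty}\|T_k(\Id-T_l)\|=0\quad\text{for each }k,
\end{equation}
in particular if the $T_k$ commute.
\end{lem}

\begin{proof}
Suppose the $S_i$, $i<j$, are chosen. Some $T_k$ is injective on the sum
of their ranges, so some left multiple $Q$ of $T_k$ satisfies
$QS_i=S_i$ for $i<j$. Define $S_j$ by
\[
\Id-S_j=(\Id-P)(\Id-T_l)(\Id-Q),
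\]
for the moment with $P=0$. Then $S_jS_i=S_i$, and
\[
S_j-T_l=P(\Id-T_l)+(\Id-P)(\Id-T_l)Q
\]
tends to $0$ in norm as $l\to\infty$. Take $k_j=l$ large.

Under \eqref{asym}, the $T_k$ belong to the left ideal $\mathcal A$ of
finite rank operators $A$ with $\|A(\Id-T_l)\|\to0$. Assume inductively
that the $S_i$ do too. Let $P$ now be a projection with kernel
$\bigcap_{i<j}\ker S_i$. It is a sum of left multiples of the $S_i$, so
$P\in\mathcal A$. The last display shows that $S_j\in\mathcal A$ and
that $S_j-T_l$ still tends to $0$. Finally $S_i(\Id-P)=0$ gives
$S_iS_j=S_i$.
\end{proof}

\begin{lem}\label{crit}
An increasing a.s.\ $\{T_k\}$ has constant at most $\prod_ks(T_k)$.
Moreover, the following are equivalent.
\begin{itemize}
\item[$(a)$] $X$ has \umap.
\item[$(b)$] For each $\lambda>1$, some a.s.\ satisfies
$\limsup s(T_k)\le\lambda$.
\item[$(c)$] Some a.s.\ satisfies $s(T_k)\to1$.
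\end{itemize}
\end{lem}

\begin{proof}
For an increasing a.s.\ and $\theta_k\in\U$, induction gives
\[
(\Id-T_n+\theta_nT_n)\cdots(\Id-T_1+\theta_1T_1)
=\Id-T_n+\sum_{k\le n}\theta_k\cdots\theta_n\,\Delta T_k.
\]
The products $\theta_k\cdots\theta_n$ run through all choices of signs.
Half the difference of the identities for two opposite choices gives
the first assertion.

For $(a)\Rightarrow(b)$, let $n\to\infty$ in
$\|\epsilon T_k+T_n-T_k\|\le C$. For $(b)\Rightarrow(c)$, pick $T_k$ of
finite rank with $s(T_k)\le1+1/k$ that moves each of the first $k$
terms of a dense sequence by at most $1/k$. If $(c)$ holds, then
Lemma~\ref{perturb} and passage to a subsequence give an increasing
a.s.\ with $\prod s(T_k)$ as close to $1$ as we wish, whence $(a)$.
\end{proof}

\subsection{Commutation. A product identity}

\begin{prp}[Godefroy--Kalton]\label{commute}
If $X$ has \umap, then it has an unconditional nested a.s.\ $\{S_k\}$
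with $s(S_k)\to1$.
\end{prp}

\begin{proof}
As above, take an increasing a.s.\ with $\prod s(T_k)\le2$. Put
$R_l=\Id-T_l$. For $k<l$ we have
\[
T_lT_k=T_k,\qquad R_lT_k=0,\qquad R_lR_k=R_l.
\]
Also $2(T_k+R_l)=\Id+(\Id-2T_l)(\Id-2T_k)$, so that
$\|T_k+R_l\|\le s(T_k)s(T_l)$.

Let $k+d<l$ and multiply out the product below. Each term in which an
$R$ stands to the left of a $T$ vanishes, and there remains
\begin{equation}\label{product}
(T_{k+d}+R_{l+d})\cdots(T_{k+1}+R_{l+1})(T_k+R_l)
=T_k+R_{l+d}+\sum_{i=1}^dT_{k+i}R_{l+i-1}.
\end{equation}
The indices on the left are distinct, so the product has norm at most
$2$. So has $T_k+R_{l+d}$. Hence \emph{the sum in \eqref{product} has
norm at most $4$, whatever its length.}

For $m\ge1$ let $V_m$ be the mean of the $T_k$ with
$2^m\le k<2^{m+1}$. Then $V_m(\Id-V_{m+1})$ is the mean of $T_kR_l$
over a rectangle of $2^m\times2^{m+1}$ pairs $(k,l)$. This rectangle
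has fewer than $3\cdot2^m$ diagonals $l-k=\text{const}$, and the sum
along each is of the kind just estimated. Therefore
\begin{equation}\label{small}
\|V_m(\Id-V_{m+1})\|\le6\cdot2^{-m}.
\end{equation}

We pass from summable commutators to commuting operators, an idea of
\cite[\S2]{ck}. The operator $V_m\cdots V_n$ is a mean of products of
distinct $T_k$, so its norm is at most $2$. By \eqref{small},
\[
W_m=\lim_{n\to\infty}V_mV_{m+1}\cdots V_n
\]
exists in norm and $\|W_m-V_m\|\le24\cdot2^{-m}$. Its range lies in that
of $V_m$. Thus $\{W_m\}$ is an a.s., and $s(W_m)\to1$ because $s$ is
convex and Lipschitz. It satisfies \eqref{asym}, since by \eqref{small}
\[
\|W_m(\Id-W_{n+1})\|\le2\|W_n(\Id-W_{n+1})\|\to0\qquad(m<n\to\infty).
\]
Lemma~\ref{perturb} yields a nested a.s.\ with $s(S_k)\to1$. A
subsequence of it is unconditional by Lemma~\ref{crit}.
\end{proof}

\subsection{Block unconditionality. Main theorem}

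We use the notions of \cite[\S5.2]{ne}.

\begin{dfn}
\begin{itemize}
\item[$(a)$] Given a vector space topology $\tau$ on $X$, property
$(u(\tau))$ means that $\osc_{\epsilon\in\U}\|\epsilon u+v_j\|\to0$
whenever $u\in X$ and $\{v_j\}$ is norm bounded and $\tau$-null.
\item[$(b)$] Given a commuting a.s.\ $\{T_k\}$, property $(u(T_k))$
means that to each $\eta>0$ and $n$ there corresponds $m\ge n$ with
$\osc_{\epsilon\in\U}\|\epsilon u+v\|\le\eta$ for all $u\in T_nB_X$ and
$v\in(\Id-T_m)B_X$.
\item[$(c)$] An a.s.\ $\{S_k\}$ is $\lambda$-skipped if
\begin{equation}\label{skip}
\Bigl\|\sum\epsilon_kx_k\Bigr\|\le\lambda\Bigl\|\sum x_k\Bigr\|
\end{equation}
for all finite sums with $\epsilon_k\in\U$,
$x_k\in(S_{b_k}-S_{a_k})X$ and $0\le a_1<b_1<a_2<b_2<\cdots$. The space
admits unconditional skipped blocking decompositions if it has an
unconditional $\lambda$-skipped a.s.\ for each $\lambda>1$.
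\end{itemize}
\end{dfn}

By convexity, \eqref{skip} extends to $\epsilon_k\in\conv\U$.

\begin{thm}\label{main}
Let $X$ be a separable Banach space. Among the statements
\begin{itemize}
\item[$(i)$] $X$ has $(u(\tau))$ for some $\tau$ in which an
unconditional commuting a.s.\ converges to $\Id$ uniformly on $B_X$,
\item[$(ii)$] $X$ has $(u(T_k))$ for some unconditional commuting a.s.\
$\{T_k\}$,
\item[$(iii)$] $X$ admits unconditional skipped blocking decompositions,
\item[$(iv)$] $X$ has \umap,
\end{itemize}
we have $(iv)\Leftrightarrow(i)\Leftrightarrow(ii)\Rightarrow(iii)$.
All four are equivalent if $X$ has finite cotype.
\end{thm}

This is \cite[Th.~5.3.1]{ne}, except that $(ii)\Rightarrow(iv)$ is
proved there under finite cotype. The two routine steps
$(i)\Rightarrow(ii)\Rightarrow(iii)$ below follow \cite{ne}.

\begin{proof}
$(iv)\Rightarrow(i)$. Take $\{S_k\}$ from Proposition~\ref{commute} and
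define $\tau$ by the seminorms $x\mapsto\|S_kx\|$. The uniform
convergence holds because $S_k(\Id-S_l)=0$ for $l>k$. Applying
$\Id-S_k+\epsilon S_k$ to $u+v$ gives
\begin{equation}\label{flip}
\|\epsilon u+v\|\le s(S_k)\|u+v\|+2\|u-S_ku\|+2\|S_kv\|.
\end{equation}
Use this for $v=v_j$ and for all multiples of $u$ by signs. Letting
$j\to\infty$ and then $k\to\infty$, we get $(u(\tau))$.

\medskip
$(i)\Rightarrow(ii)$. Otherwise there are $n$, $\eta>0$ and, for all
$m\ge n$, vectors $u_m\in T_nB_X$ and $v_m\in(\Id-T_m)B_X$ with
$\osc_\epsilon\|\epsilon u_m+v_m\|>\eta$. A subsequence of $\{u_m\}$
converges in norm, while $\{v_m\}$ is bounded and $\tau$-null. This
contradicts $(u(\tau))$.

\medskip
$(ii)\Rightarrow(iii)$, \emph{with nested sequences}.
Lemma~\ref{perturb} gives an unconditional nested a.s.\ $\{S_j\}$ with
$\|T_m(\Id-S_j)\|\to0$ for each $m$. Put $L=1+\sup\|S_j\|$ and fix $i$
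and $\eta>0$. Let $u\in S_iX$ and $v\in(\Id-S_j)X$, where $j\ge i+2$
and $\|u+v\|\le1$. Then $u=S_{i+1}(u+v)$, so $\|u\|,\|v\|\le L$.

Choose $n$ with $\|u-T_nu\|\le\eta$ on the ball of radius $L$ in $S_iX$,
and then $m$ as in $(u(T_k))$. Since $v=(\Id-S_{j-1})v$, we have
$\|T_mv\|\le\eta$ for large $j$, uniformly in $v$. Comparing $u,v$ with
$T_nu,(\Id-T_m)v$, we obtain $\|\epsilon u+v\|\le1+(L+4)\eta$.

Given $\lambda>1$, we can therefore pass to a subsequence such that
\[
\|\epsilon u+v\|\le\lambda_b\|u+v\|\qquad
(\epsilon\in\U,\ u\in S_bX,\ v\in(\Id-S_{b+1})X),
\]
where $\lambda_b>1$ and $\prod\lambda_b\le\lambda$. In a sum
$x_1+\dots+x_N$ as in \eqref{skip}, multiplying the first $k$ terms by
a common sign thus increases the norm by a factor of at most
$\lambda_{b_k}$. Do this for $k=1,\dots,N$ with the signs
$\epsilon_k/\epsilon_{k+1}$, where $\epsilon_{N+1}=1$. The result is
\eqref{skip}.

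\medskip
It remains to prove $(iii)\Rightarrow(iv)$ in two cases: when $X$ has
finite cotype, and when the sequences are nested. Let $\{S_k\}$ be
$\lambda$-skipped, $1<\lambda<2$, with unconditional constant $C$. Its
Ces\`aro means
\[
U_n=(S_1+\dots+S_n)/n
\]
form an a.s. By Lemma~\ref{crit}, it suffices to bound
$\limsup s(U_n)$ by a function of $\lambda$ that tends to $1$ as
$\lambda\to1$.

\medskip
\emph{Finite cotype.} Let $x\in B_X$. Apply \eqref{skip} to the two
vectors $S_kx$ and $(S_b-S_{k+1})x$, let $b\to\infty$, and restore the
skipped block:
\[
\|(\Id-S_k+\epsilon S_k)x\|\le\lambda+(1+\lambda)\|\Delta S_{k+1}x\|.
\]
If $X$ has cotype $q<\infty$ with constant $C_q$, then
$(\sum\|\Delta S_kx\|^q)^{1/q}\le C_qC$. Averaging over $k\le n$ and
using H\"older's inequality, we find
\[
s(U_n)\le\lambda+(1+\lambda)C_qCn^{-1/q}\to\lambda.
\]

\emph{Nested sequences.} For a bounded sequence $a$, real in the real
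case, put $M(a)=\sum a_k\Delta S_k$. The sum is finite on the dense
subspace $\bigcup S_kX$, and $\|M(a)\|\le C\|a\|_\infty$. Set
\[
\kappa(\delta)=\sup\bigl\{\|M(a)\|:a_k\in\conv\U,\
|a_{k+1}-a_k|\le\delta\text{ for all }k\bigr\}
\]
and $\kappa=\lim_{\delta\downarrow0}\kappa(\delta)\le C$. The operator
$\Id-U_n+\epsilon U_n$ is $M(a)$ for a sequence that moves from
$\epsilon$ to $1$ in $n$ equal steps. Hence $s(U_n)\le\kappa(2/n)$, and
it is enough to show that $\kappa\le\lambda/(2-\lambda)$.

Fix $n\ge2$ and consider the $n^2$ trapezoidal sequences
\[
h_k=\min\bigl(1,\operatorname{dist}(k,j+n^2\Z)/n\bigr),
\qquad j=1,\dots,n^2.
\]
Their mean is the constant $1-1/n$. For each of them,
$2M(h)=\Id+M(2h-1)$ gives $\|M(h)\|\le(1+\kappa(2/n))/2$.

Nestedness makes $\Delta S_k=S_k(\Id-S_{k-1})$ a multiple of
$S_l-S_i=S_l(\Id-S_i)$ for $i<k\le l$, so that
$\Delta S_kX\subseteq(S_l-S_i)X$. Thus, for $x\in\bigcup S_kX$, the
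zeros of $h$ cut $M(h)x$ into blocks to which \eqref{skip} applies. A
sequence $a$ admitted in $\kappa(\delta)$ stays within $n^2\delta$ of
its first value on each block. Therefore
\[
\|M(ah)\|\le\lambda\|M(h)\|+Cn^2\delta.
\]
Averaging over $h$, we get
\[
(1-1/n)\,\kappa(\delta)\le\lambda\,\frac{1+\kappa(2/n)}2+Cn^2\delta.
\]
Let $\delta\to0$ and then $n\to\infty$. We obtain
$\kappa\le\lambda(1+\kappa)/2$, which is the required bound.
\end{proof}

\section{Translation invariant spaces}\label{s:fourier}

Now let $X$ be a homogeneous Banach space on $\T$, such as
$\mathrm L^p(\T)$, $1\le p<\infty$, or $\mathcal C(\T)$. Write
$\e_r(t)=t^r$, and let $X_E$ be the subspace of functions with spectrum
in $E\subseteq\Z$.

\subsection{Fourier block unconditionality}

The set $E$ has property $(\mathcal U)$ in $X$ if to each $\eta>0$ and
finite $F\subseteq E$ there corresponds a finite $G\subseteq E$ with
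$\osc_{\epsilon\in\U}\|\epsilon f+g\|\le\eta$ for $f\in B_{X_F}$ and
$g\in B_{X_{E\setminus G}}$. We obtain \cite[Th.~7.2.3]{ne} without its
hypotheses of cotype or $\ell_1$-additivity.

\begin{cor}\label{fourier}
$X_E$ has \umap\ if and only if it has \uap\ and $E$ has $(\mathcal U)$
in $X$.
\end{cor}

\begin{proof}
As in \cite[Lemma~5]{li}, any a.s.\ $\{T_k\}$ of $X_E$ can be turned
into an a.s.\ of Fourier multipliers. Compose $T_k$ on the left with a
Fej\'er mean that changes it by at most $2^{-k}$, and average the
conjugates of the result under translations. This preserves
unconditionality, and also the condition $s(T_k)\to1$.

If $X_E$ has \umap, use \eqref{flip} for multipliers with $s(T_k)\to1$,
taking $k$ large and for $G$ the support of $T_k$. This gives
$(\mathcal U)$.

Conversely, \uap\ provides an unconditional a.s.\ of multipliers. They
commute, and they converge uniformly on the unit ball in the topology
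$\tau$ of coefficientwise convergence. Property $(\mathcal U)$ implies
$(u(\tau))$: polynomials are dense, and the part of a $\tau$-null
sequence with spectrum in a finite set $G$ is norm null. Apply
Theorem~\ref{main}.
\end{proof}

By the Littlewood--Paley theorem \cite{lp}, the multipliers equal to a
constant sign on $\{0\}$ and on each set $\{2^{k-1}\le|r|<2^k\}$ are
uniformly bounded on $\mathrm L^p(\T)$ for $1<p<\infty$. So
$\mathrm L^p_E$ always has \uap\ for these $p$.

\subsection{Arithmetical conditions}

Let $\mathrm Z_n$ be the finite set of tuples
$\zeta=(\zeta_1,\dots,\zeta_m)$, $m\ge2$, of nonzero integers with
$\sum\zeta_i=0$ and $\sum|\zeta_i|\le2n$. The conditions of \cite{ne}
are as follows.
\begin{itemize}
\item[$(\mathcal I_n)$] There is a finite $G$ such that
$\sum\zeta_ir_i\ne0$ for $\zeta\in\mathrm Z_n$ and distinct
$r_i\in E\setminus G$.
\item[$(\mathcal J_n)$] If $\zeta\in\mathrm Z_n$, if
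$\zeta_1+\dots+\zeta_j$ is nonzero (complex case) or odd (real case),
and if $r_1,\dots,r_j\in E$, then there is a finite $G$ such that
$\sum\zeta_ir_i\ne0$ for $r_{j+1},\dots,r_m\in E\setminus G$.
\end{itemize}
The set $E$ is a \umbs\ if deleting finitely many elements brings the
unconditional constant of $\{\e_r\}_{r\in E}$ arbitrarily close to $1$.

Like \cite{ne}, which takes the idea from Forelli and Plotkin, we use
the binomial series. Reading off one Fourier coefficient avoids the
compactness argument in $\mathcal C^\infty$ used there.

\begin{lem}\label{coef}
Let $\zeta\in\mathrm Z_n$, and suppose that $p\ge2n$ or that $p$ is not
an even integer. There is $c>0$ with the following property. If
$\sum\zeta_ir_i=0$ and $\theta\in\T^m$ satisfies
$\prod\theta_i^{\zeta_i}=-1$, then for some $|a_i|\le1$
\[
\Bigl|\,\bigl\|\textstyle\sum\theta_ia_i\e_{r_i}\bigr\|_p^p
-\bigl\|\sum a_i\e_{r_i}\bigr\|_p^p\Bigr|\ge c.
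\]
\end{lem}

\begin{proof}
Let $0<\rho<1/m$ and $H(w)=|w_1+\rho(w_2+\dots+w_m)|^p$ on $\T^m$.
Expanding $(1+\rho\sum_{i\ge2}w_i/w_1)^{p/2}$ and its conjugate gives
\[
\widehat H(\zeta)=\sum_{\alpha-\beta=(\zeta_2,\dots,\zeta_m)}
c_\alpha c_\beta\,\rho^{|\alpha|+|\beta|},\qquad
c_\alpha=\binom{p/2}{|\alpha|}\frac{|\alpha|!}{\alpha!},
\]
with $\alpha,\beta\in\mathbb N^{m-1}$. There is just one term of lowest
degree, in which $\alpha$ and $\beta$ are the positive and negative
parts of $(\zeta_2,\dots,\zeta_m)$. It is nonzero because
$|\alpha|,|\beta|\le n$. So we can fix $\rho$ with
$\widehat H(\zeta)\ne0$.

Put $\Phi(w)=\int_\T H(w_1t^{r_1},\dots,w_mt^{r_m})\,dt$. As
$\sum\zeta_ir_i=0$, we have $\widehat\Phi(\zeta)=\widehat H(\zeta)$.
The function $\Phi(\theta w)-\Phi(w)$ thus has coefficient
$-2\widehat H(\zeta)$ at $\zeta$, and its modulus is at least
$c=2|\widehat H(\zeta)|$ at some $w$. Take
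$a=(w_1,\rho w_2,\dots,\rho w_m)$.
\end{proof}

\begin{thm}[{\cite[Th.~3.4.2 and 8.2.1]{ne}}]
Let $E\subseteq\Z$ and $1\le p<\infty$.
\begin{itemize}
\item[$(i)$] Let $p=2n$. Then $E$ is a \umbs\ in $\mathrm L^p$ exactly
when $(\mathcal I_n)$ holds, and in that case a cofinite subset is
$1$-unconditional. The space $\mathrm L^p_E$ has \umap\ exactly when
$(\mathcal J_n)$ holds.
\item[$(ii)$] For other $p$, these two properties imply respectively
all $(\mathcal I_n)$ and all $(\mathcal J_n)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Necessity.} If $(\mathcal I_n)$ fails, one relation
$\zeta\in\mathrm Z_n$ has solutions in distinct elements of every
cofinite subset of $E$. After division by the greatest common divisor,
some $\zeta_i$ is odd. Lemma~\ref{coef}, with $\theta_i=-1$ and the
other signs equal to $1$, shows that $E$ is not a \umbs.

If $(\mathcal J_n)$ fails at $\zeta$ and $r_1,\dots,r_j$, choose
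$\epsilon\in\U$ with $\epsilon^{\zeta_1+\dots+\zeta_j}=-1$. Take
$\theta_i=\epsilon$ for $i\le j$ and $\theta_i=1$ for $i>j$. The lemma
shows that $(\mathcal U)$ fails for $F=\{r_1,\dots,r_j\}$.

\emph{Sufficiency.} We use $\|f\|_{2n}^{2n}=\|f^n\|_2^2$ for
polynomials. If $G$ is as in $(\mathcal I_n)$ and $f$ has spectrum in
$E\setminus G$, the terms of the multinomial expansion of $f^n$ have
distinct frequencies. So $\|f\|_{2n}$ depends only on $|\widehat f\,|$.

Under $(\mathcal J_n)$, given a finite $F\subseteq E$, choose one $G$
for the finitely many $\zeta$, $j$ and $r_1,\dots,r_j\in F$. Let $f$ and
$g$ have spectra in $F$ and $E\setminus G$. A frequency common to
$f^ig^{n-i}$ and $f^kg^{n-k}$ yields a relation in $\mathrm Z_n$ in
which the coefficients of the frequencies of $f$ add up to $i-k$. By
the choice of $G$, $\epsilon^i=\epsilon^k$ on $\U$. Hence every Fourier
coefficient of $(\epsilon f+g)^n$ has modulus independent of
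$\epsilon$. Thus $(\mathcal U)$ holds and Corollary~\ref{fourier}
applies.
\end{proof}

\section{Concluding remarks}\label{s:end}

\subsection{Related arguments}

Averaging over the position of the skipped blocks is the method of
\cite[Th.~4.2]{kw} and \cite{ne}. A one-block estimate like ours is used
in the dual space by Cowell and Kalton \cite[\S4]{cok}. The inequality
$\kappa\le\lambda(1+\kappa)/2$ is akin to their doubling argument for
skipped unconditional bases \cite[\S5]{cok}. We have found neither the
use of \eqref{product} nor the general implication
$(ii)\Rightarrow(iv)$ in the literature.

\subsection{The r\^ole of cotype}

Statement $(iii)$ of Theorem~\ref{main} allows noncommuting sequences,
and by itself it does not imply $(iv)$.

\begin{exa}
Give the real space $X=\mathbb R\times\ell_1\times c_0$ the norm
\[
\|(t,y,z)\|=\max\bigl(N,\tfrac35\sup_n|t+y_n|\bigr),\qquad
N=\max(|t|,\|y\|_1,\|z\|_\infty).
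\]
Let $e_n$ be the unit vectors and $P_n$ the basis projections. An
unconditional a.s.\ is given by
\[
S_k(t,y,z)=\Bigl(t,\ P_{2k}y,\
P_{2k}z+6(e_{2k}+e_{2k+1})\sum_{j>2k}y_j\Bigr).
\]
Skipped blocks have disjoint supports, so their signs do not affect
$N$. If $(0,y,z)\in(S_b-S_a)X$ with $a\ge1$, then
$6\sum y_j=-z_{2a}-z_{2b+1}$. Hence
$2|y_n|\le\|y\|_1+|\sum y_j|\le\frac43N$. In a sum of skipped blocks,
$\frac35|t+y_n|$ can therefore exceed $N$ only if $y_n$ and $t$ belong
to the same block. So $\{S_k\}$ is $1$-skipped.

Put $u=(1,0,0)$ and $v_n=(0,e_n,0)$. If $X$ had \umap, then for each
$\eta>0$ Lemma~\ref{crit} and a rank one perturbation would give $T$ of
finite rank with $Tu=u$ and $\|\Id-2T\|\le1+\eta$. Along a subsequence,
$Tv_n$ converges to a vector with first coordinate $w$, say. Apply
$\Id-2T$ to the unit vectors $v_n-u$ and $u+(v_n+v_m)/2$, $n\ne m$. In
the limit,
\[
\tfrac35|2-2w|\le1+\eta\qquad\text{and}\qquad|1+2w|\le1+\eta.
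\]
These inequalities are incompatible for $\eta<1/8$.
\end{exa}

\end{document}
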